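\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Interpolation for Dynamic Logics\\ with Determinism and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\CPDL}{\mathsf{CPDL}}
\newcommand{\DPDL}{\mathsf{DPDL}}
\newcommand{\DCPDL}{\mathsf{DCPDL}}
\newcommand{\QPDL}{\mathsf{QPDL}}
\newcommand{\QCPDL}{\mathsf{QCPDL}}
\newcommand{\Lit}{\mathit{Lit}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\maketitle

\begin{abstract}
We determine the interpolation properties of propositional dynamic logic with deterministic programs or counting modalities. Deterministic $\PDL$ has Lyndon interpolation. $\PDL$ with counting has Craig interpolation, but not Lyndon interpolation. When converse is added, both logics lose even the Beth property, and the two-way graded $\mu$-calculus lacks it too. We also construct the least unravelling-invariant extension of $\PDL$ with counting and converse that has Craig interpolation. This extension is decidable and has Lyndon interpolation.
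\end{abstract}

\section{Introduction}

Propositional dynamic logic $\PDL$ is a modal logic whose modalities are indexed by regular programs \cite{FL}. Allowing programs to be executed backwards gives the logic $\CPDL$. If atomic programs are required to be deterministic, we obtain the logics $\DPDL$ \cite{BHP} and $\DCPDL$ \cite{Va}. If instead we add modalities that count successors, we obtain the logics $\QPDL$ and $\QCPDL$. The last two are known in knowledge representation as the description logics $\mathcal{ALCQ}_{reg}$ and $\mathcal{ALCQI}_{reg}$ \cite{CDLN}.

A logic has Craig interpolation if every valid implication can be split into two by a formula in the vocabulary common to its sides. Lyndon interpolation asks that this formula also respect the polarities of atomic propositions. The Beth property, a consequence of Craig interpolation, says that implicit definitions can be made explicit. Its uses in description logic are discussed in \cite{tCFS}.

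Craig interpolation for $\PDL$ was in doubt for several decades. It was established by M.~Borzechowski et al.\ \cite{Bor} and extended to $\CPDL$ by J.~Kloibhofer, V.~Trucco Dalmas and Y.~Venema \cite{KTV}. It fails for $\PDL$ without tests \cite{Ga}. It holds for the modal $\mu$-calculus \cite{DH}, for its two-way version \cite{KV}, and for modal logic with counting and converse but without iteration \cite{KLWW}. None of these results covers dynamic logics with deterministic programs or counting. As far as we know, these cases have remained open.

Here we settle all four cases.
\begin{center}
\begin{tabular}{lcccl}
 & Lyndon & Craig & Beth & \\ \hline
$\DPDL$ & yes & yes & yes & Theorem \ref{positive}\\
$\QPDL$ & no & yes & yes & Theorems \ref{positive} and \ref{nolyndon}\\
$\DCPDL$ & no & no & no & Theorem \ref{dcpdl}\\
$\QCPDL$ & no & no & no & Theorem \ref{qcpdl}
\end{tabular}
\end{center}
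Thus determinism, counting and converse each preserve Craig interpolation, but either of the first two destroys it when combined with converse. The last counterexample also applies to the two-way graded $\mu$-calculus, so adding ordinary fixed points does not help. We show that what $\QCPDL$ lacks is precisely recursion along walks that never immediately retrace an edge. Adding such recursion, in a restricted form, gives its least unravelling-invariant extension with Craig interpolation. For earlier results on least extensions of this kind, see \cite{tC}.

All our positive results come from one separation theorem for tree automata. Its proof adapts M.~Rabin's argument for B\"uchi automata \cite{Ra}; see also \cite{SA}, and \cite{DA} for an application to the alternation-free $\mu$-calculus. As in \cite{BCV}, the separating formulas are built during an elimination procedure. Runs of our automata are non-well-founded trees with a progress condition on branches. We treat them by an outer induction with a subinduction on the finite part that precedes progress, as is done for non-well-founded proofs in \cite{SS}. The point that keeps the interpolants inside dynamic logic is that, without converse, a node never needs more than one child at which progress is postponed. The resulting fixed-point equations are then linear.

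Section \ref{SecPrel} fixes the logics. Section \ref{SecTree} introduces the language in which separating formulas are written. In Section \ref{SecAut} we translate formulas into automata, and in Section \ref{SecSep} we prove the separation theorem. Sections \ref{SecOne} and \ref{SecTwo} deal with the logics without and with converse. In Section \ref{SecLeast} we identify the least extension of $\QCPDL$ with interpolation.

\section{Preliminaries}\label{SecPrel}

In this section we define the logics and the properties under consideration.

A \emph{direction} $\alpha$ is an atomic program $a$ or its converse $a^-$. We put $(a^-)^-=a$. \emph{Formulas} and \emph{programs} of $\QCPDL$ are given by
\begin{align*}
A&::=\top\mid p\mid\neg A\mid A\wedge A\mid\dia{\pi}A\mid\Diamond^n_\alpha A,\\
\pi&::=\alpha\mid A?\mid \pi;\pi\mid\pi\cup\pi\mid\pi^\ast,
\end{align*}
where $p$ is an atomic proposition and $n\geqslant1$. The other connectives and $[\pi]A$ are the usual abbreviations. A finite set $\Delta$ of directions is also used as a program, namely the union of its elements.

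A \emph{model} $M$ is a set of worlds with a valuation and a binary relation $R_a$ for each $a$. The relation $R_{a^-}$ is the converse of $R_a$. The formula $\Diamond^n_\alpha A$ is true at a world if at least $n$ of its $R_\alpha$-successors satisfy $A$. The rest of the semantics is standard. A model is \emph{deterministic} if every $R_a$ is a partial function.

The logic $\QPDL$ is the fragment without converse, $\CPDL$ is the fragment without $\Diamond^n_\alpha$, and $\PDL$ is their intersection. The logics $\DPDL$ and $\DCPDL$ have the languages of $\PDL$ and $\CPDL$, and are interpreted in deterministic models.

A \emph{flowchart} is a nondeterministic finite automaton whose transitions are marked by directions and tests. Its \emph{computations} in a model are finite sequences of pairs of a world and a state. By Kleene's theorem, programs and flowcharts define the same relations.

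An occurrence of $p$, possibly inside a test, is \emph{positive} if it lies under an even number of negations, and \emph{negative} otherwise. The set $\Lit(A)$ contains $p$ if $p$ occurs positively in $A$, and $\neg p$ if $p$ occurs negatively. If we change a valuation so that every literal of $\Lit(A)$ remains true wherever it was true, then so does $A$.

A \emph{Craig interpolant} of a valid implication $A\to B$ is a formula $I$ such that $A\to I$ and $I\to B$ are valid, and all atomic propositions and atomic programs of $I$ occur in both $A$ and $B$. It is a \emph{Lyndon interpolant} if also $\Lit(I)\subseteq\Lit(A)\cap\Lit(B)$.

A model is a \emph{global model} of $A$ if $A$ is true at all its worlds. The formula $A$ \emph{implicitly defines} $p_1,\dots,p_n$ if no two distinct global models of $A$ differ only in the values of these propositions. A logic has the \emph{Beth property} if, in this situation, each $p_i$ is equivalent in all global models of $A$ to a formula built from the remaining symbols of $A$. Requiring this only for $n=1$ gives the same property, since the $p_i$ can be eliminated one at a time by substitution. In our logics Craig interpolation implies the Beth property by the usual argument, with $[\Delta^\ast]A$ expressing global truth.

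By a \emph{tree} we mean a rooted tree, of arbitrary branching and possibly infinite, that carries a valuation and whose edges are marked by directions. A child reached by an edge marked by $\alpha$ is an \emph{$\alpha$-child}. A tree is regarded as a model in which $(x,y)\in R_\alpha$ if and only if $y$ is an $\alpha$-child of $x$ or $x$ is an $\alpha^-$-child of $y$. A tree is \emph{forward} if all marks are atomic programs.

A \emph{walk} in $M$ is a sequence $w_0\alpha_1w_1\dots\alpha_nw_n$ with $(w_{i-1},w_i)\in R_{\alpha_i}$. It is \emph{reduced} if we never have both $\alpha_{i+1}=\alpha_i^-$ and $w_{i+1}=w_{i-1}$. The reduced walks starting at $w$ form a tree $M_w$, the \emph{unravelling} of $M$ at $w$, in which a walk inherits the valuation of its last world. If $M$ is a tree, then $M_w$ is $M$ with the root moved to $w$.

Taking the last world maps the $R_\alpha$-successors of a node of $M_w$ bijectively onto the $R_\alpha$-successors of its image. Hence this map preserves the truth of formulas. For formulas without converse we can use only the walks along atomic programs. They form a forward tree, which is deterministic if $M$ is. Thus a formula of $\QCPDL$ ($\QPDL$, $\DPDL$) is valid if and only if it is true at the root of every tree (forward tree, deterministic forward tree).

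\section{Tree formulas}\label{SecTree}

In this section we introduce a language whose modalities look only from a node to its children. It is a counting version of the continuous $\mu$-calculus closed under negation, cf.\ \cite{Fo,CFVZ}.

\emph{Tree formulas} are built from atoms by $\top$, $\neg$, $\wedge$ and the following two constructions. Unless stated otherwise, atoms are atomic propositions.

First, if $F_1,\dots,F_m,G$ are tree formulas and $m\geqslant0$, then so is
\[\nabla_\alpha(F_1,\dots,F_m;G).\]
It is true at a node that has pairwise distinct $\alpha$-children satisfying $F_1,\dots,F_m$, respectively, such that all its other $\alpha$-children satisfy $G$.

Second, a \emph{system} is a finite list of equations $X_i=H_i$, where each $H_i$ is a finite disjunction of clauses. A \emph{clause} is a finite conjunction of tree formulas and expressions $\nabla_\alpha(Y_1,\dots,Y_m;G)$. Here $G$ is a tree formula, and each $Y_j$ is either a tree formula or the conjunction of a tree formula with a variable $X_l$. The right-hand sides are monotone, so in every tree the system has a least solution. Each component of this solution counts as a tree formula, without free variables.

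Polarities are defined as before. A system is \emph{linear} if each clause contains at most one occurrence of a variable. A tree formula is \emph{functional} if all $\nabla$-expressions in it have the form $\nabla_\alpha(\,;\bot)$ or $\nabla_\alpha(Y;\bot)$.

\begin{lem}\label{linear}
Let $F$ be a tree formula without converse in which all systems are linear. On forward trees, $F$ is equivalent to a formula of $\QPDL$ with no new symbols. If $F$ is functional, then on deterministic forward trees it is equivalent to a formula $A$ of $\PDL$ with no new symbols and with $\Lit(A)\subseteq\Lit(F)$.
\end{lem}
\begin{proof}
We use induction on $F$, so assume that the tree formulas inside the construction under consideration have been translated.

Given $C_1,\dots,C_m,C$, call a conjunction that decides each of them a \emph{kind}. The truth of $\nabla_a(C_1,\dots,C_m;C)$ depends only on the number of $a$-children of each kind $K$, counted up to $m+1$. So it is expressed by a Boolean combination of formulas $\Diamond^n_aK$. Next,
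\[\nabla_a(C_0\wedge X,C_1,\dots,C_m;C)\quad\text{is equivalent to}\quad\bigvee_K\dia{B_K?;a;(K\wedge C_0)?}X,\]
where $B_K$ says that $\nabla_a(C_1,\dots,C_m;C)$ holds after one $a$-child of kind $K$ is removed. This depends only on the same numbers counted up to $m+2$, so $B_K$ is expressible as well.

Hence a linear system takes the form $X_i=A_i\vee\bigvee_j\dia{\pi_{ij}}X_j$. Its least solution is $X_i=\bigvee_j\dia{\rho_{ij}}A_j$, where $\rho_{ij}$ is a regular expression in the programs $\pi_{kl}$ describing all paths from $i$ to $j$.

In the functional case we simply replace $\nabla_a(\,;\bot)$ by $[a]\bot$ and $\nabla_a(Y;\bot)$ by $\dia aY$, and solve the systems in the same way. No polarity is changed.
\end{proof}

The logic $\QCPDL^+$ is obtained from $\QCPDL$ by one more formation rule: if $F$ is a tree formula whose atoms are formulas of $\QCPDL^+$, then $\lceil F\rceil$ is a formula. It is true at a world $w$ of $M$ if $F$ is true at the root of $M_w$. Here an atom holds at a walk if it holds in $M$ at the last world of the walk.

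The unravelling of $M_w$ at a node is isomorphic to the unravelling of $M$ at the last world of that node. So, by induction, taking the last world preserves the truth of formulas of $\QCPDL^+$ too.

\section{Automata}\label{SecAut}

In this section we define automata and show that they recognize the tree models of formulas.

An \emph{automaton} consists of a finite set $\Delta$ of directions, a threshold $k\geqslant2$, and a finite set $S$ of states. Some states are \emph{initial} and some are \emph{pending}. Each state $s$ has a finite set $\lambda(s)$ of literals and a set $N(s)$ of \emph{profiles}, which are functions $\nu\colon\Delta\times S\to\{0,\dots,k\}$. We require that, for each $\nu\in N(s)$,
\begin{equation}\label{bound}
\sum\{\nu(\alpha,s')\mid\alpha\in\Delta,\ s'\text{ is pending}\}<k.
\end{equation}
The automaton is \emph{thin} if this sum is always at most $1$. It is \emph{functional} if $\sum_{s'}\nu(\alpha,s')\leqslant1$ for all its profiles $\nu$ and all $\alpha$.

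The profile of a family of elements of $\Delta\times S$ gives the multiplicity of each element, counted up to $k$. A \emph{run from $s$} on a tree assigns states to the nodes reachable from the root along edges marked in $\Delta$, so that:
\begin{itemize}
\item the root has the state $s$;
\item a node with a state $s'$ satisfies all literals in $\lambda(s')$, and the directions and states of its labelled children form a family with a profile in $N(s')$;
\item every infinite labelled branch contains infinitely many nodes whose states are not pending.
\end{itemize}
A tree is \emph{accepted} if it has a run from an initial state. Note that a run restricts to a run on the subtree of any labelled node.

A condition on a labelled node is \emph{local} if it depends only on its label and on the number of its $\alpha$-children with each label, counted up to some threshold. Since the threshold can always be increased, we can describe profiles by finitely many local conditions.

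The next lemma is a variant of the breakpoint construction \cite{MH} in which obligations wait in a queue. The queue is what gives thinness.

Let $\cA$ be an automaton without pending states, let $Q$ be a non-empty finite set, and let a relation $J_s\subseteq Q\times Q$ be given for each state $s$. In a run, a pair $(x,q)$ \emph{refers to} $(y,q')$ if $y$ is a child of $x$ and $(q,q')\in J_s$, where $s$ is the state of $y$.

\begin{lem}\label{queue}
Suppose that, in every run of $\cA$ from an initial state, each pair refers to at most $m$ pairs. Then some automaton with the same directions and literals accepts exactly the trees that have such a run without infinite chains of references. It is thin if $m=1$.
\end{lem}
\begin{proof}
We add to each state a bit, which says whether the state is pending, and an ordered partition of $Q$ into non-empty blocks. At the root we take a partition into singletons and a state that is not pending.

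Suppose that a node has the partition $(O_1,\dots,O_r)$ and its child has the state $s$ of $\cA$. To obtain the partition of the child, we form the sets
\[O'_j=J_s(O_j)\setminus\bigcup_{i<j}J_s(O_i),\]
delete the empty ones, and append the remaining elements of $Q$ as singletons in a fixed order. The child is pending if and only if $O_1'\neq\emptyset$.

These conditions are local, and each run of $\cA$ from an initial state determines the new data uniquely. A node has at most $m|Q|$ pending children. If $m=1$, then all blocks are singletons and a node has at most one pending child. We take $k>m|Q|$ and discard the profiles that violate these bounds. It remains to compare the conditions on branches.

Let $(x_0,q_0),(x_1,q_1),\dots$ be an infinite chain of references, and let $j_i$ be the position of the block at $x_i$ containing $q_i$. Then $j_{i+1}\leqslant j_i$. The inequality is strict if $x_{i+1}$ is not pending, because then $O_1'$ is deleted. So almost all $x_i$ are pending.

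Conversely, suppose that almost all nodes of a branch are pending. From some point on, each element of the first block is referred to by an element of the first block at the preceding node. K\"onig's lemma gives an infinite chain of references.
\end{proof}

\begin{lem}\label{translation}
Let $A$ be a formula.
\begin{itemize}
\item[(a)] If $A$ belongs to $\QCPDL^+$, then some automaton accepts exactly the trees whose roots satisfy $A$. Its directions are the atomic programs of $A$ and their converses.
\item[(b)] If $A$ belongs to $\QPDL$, then some thin automaton accepts a forward tree if and only if its root satisfies $A$. Its directions are the atomic programs of $A$.
\end{itemize}
In both cases the automaton can be computed from $A$, and its literals belong to $\Lit(A)$.
\end{lem}
\begin{proof}
We begin with (a). Let $\Delta$ be the indicated set of directions. Other edges affect neither $A$ nor the automaton, so assume that there are none.

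The label of a node $x$ contains truth values for the subformulas of $A$, the direction of the edge leading to $x$ or a sign that $x$ is the root, and auxiliary data described below. It also contains a copy of these items for the parent of $x$. Local conditions check the direction, the sign and the copy. For the moment, the literals of a label describe all its values of atomic propositions. Initial labels are root labels that assert $A$. We impose conditions that the intended labelling satisfies and that force, by induction on subformulas, all data to be as intended.

Some of the data are \emph{facts} forming the least solution of monotone equations. In these equations, a fact at $x$ is always justified by data already known to be correct and by at most $m$ facts at children of $x$, for a fixed $m$. Such data are checked as follows.
\begin{itemize}
\item The asserted facts must solve the equations. Hence they include the least solution.
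\item Each label contains a relation $J$ from the facts of the parent to the facts of the node. Every fact must refer to at most $m$ facts. If it is asserted, then these facts must be asserted and must suffice to justify it.
\item Infinite chains of references are forbidden. Hence every asserted fact belongs to the least solution.
\end{itemize}
The least solution meets these requirements if each fact refers to facts obtained at earlier stages. The first two requirements are local. The third is handled, for all subformulas at once, by Lemma \ref{queue}.

Case 1: the subformula is atomic, Boolean, or $\Diamond^n_\alpha B$. Its value at $x$ is determined by a local condition.

Case 2: the subformula is $\dia\pi B$. We summarize computations by loops, as in \cite{Va}. Take a flowchart for $\pi;B?;\Delta^\ast$ with an initial state $q_0$ and a single final state $f$. Since $\Delta$ is closed under converse, $\dia\pi B$ is true at $x$ if and only if some computation leads from $(x,q_0)$ to $(x,f)$. Let $\Lambda(x)$ be the set of pairs $(q,q')$ such that some computation leads from $(x,q)$ to $(x,q')$. Define $\Lambda^\downarrow(x)$ in the same way, using computations inside the subtree of $x$. We record both relations in the label.

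The family $\Lambda^\downarrow$ is the least solution of the following equations. The relation $\Lambda^\downarrow(x)$ is the reflexive transitive closure of the set of pairs $(q,q')$ such that
\begin{itemize}
\item a transition from $q$ to $q'$ is marked by a test true at $x$, or
\item there are an $\alpha$-child $y$ of $x$, a pair $(q_1,q_2)\in\Lambda^\downarrow(y)$, and transitions $(q,\alpha,q_1)$ and $(q_2,\alpha^-,q')$.
\end{itemize}
A shortest justification uses no more facts at children than the flowchart has states. So $\Lambda^\downarrow$ can be checked as above.

At the root, $\Lambda=\Lambda^\downarrow$. If $y$ is an $\alpha$-child of $x$, then $\Lambda(y)$ is the transitive closure of $\Lambda^\downarrow(y)$ together with the pairs $(q,q')$ for which there are $(q_1,q_2)\in\Lambda(x)$ and transitions $(q,\alpha^-,q_1)$ and $(q_2,\alpha,q')$. These local conditions determine $\Lambda$ by induction on depth.

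Case 3: the subformula is $\lceil F\rceil$. Consider the tree subformulas of $F$ down to its atoms, including all components of its systems. We record three vectors of their values:
\begin{itemize}
\item $v^\downarrow(x)$, the values at the root of the subtree of $x$;
\item $v(x)$, the values at the root after the root is moved to $x$;
\item $v^\uparrow(x)$, for $x$ other than the root, the values at the root after the subtree of $x$ is deleted and the root is moved to the parent of $x$.
\end{itemize}
Atoms always keep the values they have in the original tree. The vector $v^\downarrow$ is checked by local conditions for Boolean connectives and $\nabla$, and as a family of facts for each system. Here a justification uses one fact for each occurrence of a variable in a clause.

In any tree, the vector at the root is determined by the atoms at the root and the number of $\alpha$-children with each vector, counted up to a threshold. For components of systems this follows from the equations, since variables occur only under $\nabla$. When the root is moved to $x$, its children are its old children $y$, with vectors $v^\downarrow(y)$. If $x$ was an $\alpha$-child, it has one more $\alpha^-$-child, with vector $v^\uparrow(x)$. This determines $v(x)$, and omitting a child $y$ determines $v^\uparrow(y)$. Thus local conditions at $x$ determine $v$ and $v^\uparrow$ by induction on depth. The value of $\lceil F\rceil$ is read from $v(x)$.

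For (b), only Case 1 and the following replacement of Case 2 are needed. Take a flowchart for $\pi;B?$. The fact $q$ at $x$ says that some computation leads from $(x,q)$ to the final state. It is justified by a sequence of tests true at $x$ that either reaches the final state, or is followed by one step to a child and one fact at that child. Hence $m=1$, and Lemma \ref{queue} gives a thin automaton.

Finally, delete from the sets $\lambda(s)$ all literals outside $\Lit(A)$. A run of the new automaton is a run of the old one for the valuation described by its labels. If it starts from an initial state, then $A$ is true at the root under that valuation. Passing to the actual valuation preserves the literals of $\Lit(A)$, and hence preserves $A$.
\end{proof}

\section{Separation}\label{SecSep}

In this section we separate two automata with disjoint languages by a tree formula.

Let $\cA$ and $\cB$ be automata with the same set $\Delta$ of directions and with sets of states $S$ and $T$. For $\Gamma\subseteq S\times T$, a \emph{$\Gamma$-step from $(s,t)$} is a family of triples $(\alpha_i,s_i,t_i)$ with $\alpha_i\in\Delta$ and $(s_i,t_i)\in\Gamma$ such that:
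\begin{itemize}
\item the set $\lambda(s)\cup\lambda(t)$ is consistent;
\item the family of pairs $(\alpha_i,s_i)$ has a profile in $N(s)$;
\item the family of pairs $(\alpha_i,t_i)$ has a profile in $N(t)$.
\end{itemize}

Let $\mathsf L(\Gamma)$ be the least set of pairs with the following closure property: it contains $(s,t)$ if it contains all pairs $(s_i,t_i)$ with pending $s_i$ from some $\Gamma$-step from $(s,t)$. The stage at which a pair enters this set is its \emph{left rank}. We define $\mathsf R(\Gamma)$ and the \emph{right rank} symmetrically, using pending $t_i$. Put
\[\Gamma_0=S\times T,\qquad\Gamma_{n+1}=\mathsf L(\Gamma_n)\cap\mathsf R(\Gamma_n).\]
Since $\mathsf L$ and $\mathsf R$ are monotone, this sequence decreases and eventually becomes constant.

\begin{lem}\label{common}
If $\Gamma_n=\Gamma_{n+1}$ and $(s,t)\in\Gamma_n$, then some tree has both a run of $\cA$ from $s$ and a run of $\cB$ from $t$.
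\end{lem}
\begin{proof}
We grow a tree whose nodes carry a pair from $\Gamma_n$ and a mode, left or right. The root carries $(s,t)$ and the left mode.

At a node in the left mode, choose a $\Gamma_n$-step from its pair in which all pairs with pending $s_i$ have smaller left rank. This is possible because $\Gamma_n\subseteq\mathsf L(\Gamma_n)$. For each triple of the step, create an $\alpha_i$-child carrying $(s_i,t_i)$. The child keeps the left mode if $s_i$ is pending, and gets the right mode otherwise. Nodes in the right mode are treated symmetrically. At each node, choose a valuation satisfying the literals of both states.

Ranks decrease as long as the mode is kept, so the mode changes infinitely often along every infinite branch. At a change from left to right, the state of $\cA$ is not pending. At a change from right to left, the state of $\cB$ is not pending. Thus both projections are runs.
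\end{proof}

Let $\Theta$ be the set of literals that occur in $\cA$ and whose complements occur in $\cB$.

\begin{lem}\label{formulas}
For every $n$ there are tree formulas $D_s$ $(s\in S)$ and $E_t$ $(t\in T)$, with directions in $\Delta$ and with $\Lit(D_s),\Lit(\neg E_t)\subseteq\Theta$, that have the following properties.
\begin{itemize}
\item[(i)] If a node has the state $s$ in a run of $\cA$, then it satisfies $D_s$. If it also satisfies $E_t$, then $(s,t)\in\Gamma_n$.
\item[(ii)] If a node has the state $t$ in a run of $\cB$, then it satisfies $E_t$. If it also satisfies $D_s$, then $(s,t)\in\Gamma_n$.
\end{itemize}
If both automata are thin, then all systems in these formulas are linear. If both are functional, then so are the formulas.
\end{lem}
\begin{proof}
We argue by induction on $n$. For $n=0$, all formulas are $\top$. Given the formulas for $n$, consider the system
\begin{equation}\label{system}
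X_s=\bigvee_{\nu\in N(s)}\Bigl(\bigwedge(\lambda(s)\cap\Theta)\wedge\bigwedge_{\alpha\in\Delta}\nabla_\alpha(\vec Y_{\nu,\alpha};G_{\nu,\alpha})\Bigr)\qquad(s\in S).
\end{equation}
The list $\vec Y_{\nu,\alpha}$ has $\nu(\alpha,s')$ entries for each $s'\in S$. These entries are $D_{s'}\wedge X_{s'}$ if $s'$ is pending, and $D_{s'}$ otherwise. The formula $G_{\nu,\alpha}$ is the disjunction of all $D_{s'}$ with $\nu(\alpha,s')=k$, where $k$ is the threshold of $\cA$. Let $F_s$ be the components of the least solution.

Claim 1: a node $x$ with the state $s$ in a run of $\cA$ satisfies $F_s$. By the condition on branches, we can use induction on the relation of being a pending child. Let $\nu$ be the profile of the children of $x$. For each $\alpha$ and $s'$, choose $\nu(\alpha,s')$ of the $\alpha$-children with the state $s'$. They satisfy $D_{s'}$ by (i), and the pending ones satisfy $F_{s'}$ by the present induction. Any other $\alpha$-child has a state $s'$ with $\nu(\alpha,s')=k$, and so satisfies $G_{\nu,\alpha}$. Hence the clause for $\nu$ is true at $x$.

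Claim 2: if a node $x$ has the state $t$ in a run of $\cB$ and satisfies $F_s$, then $(s,t)\in\mathsf L(\Gamma_n)$. We use induction on the stage at which $x$ enters $X_s$. Take a clause, with a profile $\nu$, that is responsible for this. It assigns to each labelled child $y$ of $x$ a state $s_y$ such that $y$ satisfies $D_{s_y}$. Namely, a child matched with an entry of $\vec Y_{\nu,\alpha}$ gets the state of this entry, and any other $\alpha$-child gets the state of a true disjunct of $G_{\nu,\alpha}$. This assignment has the profile $\nu$. If $t_y$ is the state of $y$ in the given run, then $(s_y,t_y)\in\Gamma_n$ by (ii).

The set $\lambda(s)\cup\lambda(t)$ is consistent provided that $\lambda(s)$ is, because a literal of $\lambda(s)$ contradicting $\lambda(t)$ would lie in $\Theta$ and be both true and false at $x$. If $\lambda(s)$ itself is inconsistent, then $s$ occurs in no run, and we understand its equation in \eqref{system} to be $X_s=\bot$. So we have a $\Gamma_n$-step from $(s,t)$.

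If $s_y$ is pending, then by \eqref{bound} the child $y$ is matched with an entry of the list. Therefore $y$ entered $X_{s_y}$ at an earlier stage, and $(s_y,t_y)\in\mathsf L(\Gamma_n)$. This proves the claim.

Symmetrically, from $\cB$ and the formulas $E_t$ we obtain formulas $F'_t$. A node with the state $t$ in a run of $\cB$ satisfies $F'_t$. If a node with the state $s$ in a run of $\cA$ satisfies $F'_t$, then $(s,t)\in\mathsf R(\Gamma_n)$. We take
\[F_s\wedge\bigwedge_{t\,:\,(s,t)\notin\mathsf R(\Gamma_n)}\neg F'_t\qquad\text{and}\qquad F'_t\wedge\bigwedge_{s\,:\,(s,t)\notin\mathsf L(\Gamma_n)}\neg F_s\]
as the new $D_s$ and $E_t$.

A node with the state $s$ satisfies the new $D_s$ by Claim 1 and the counterpart of Claim 2. Suppose that a node with the state $t$ satisfies the new $D_s$. Then $(s,t)\in\mathsf L(\Gamma_n)$ by Claim 2. Since this node satisfies $F'_t$, we also have $(s,t)\in\mathsf R(\Gamma_n)$. The assertions about the new $E_t$ are symmetric.

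We have $\Lit(F_s),\Lit(\neg F'_t)\subseteq\Theta$, so the polarities are as required. Thinness makes \eqref{system} linear. For a functional automaton, each list $\vec Y_{\nu,\alpha}$ has at most one entry and $G_{\nu,\alpha}=\bot$.
\end{proof}

We now allow the automata to have different directions.

\begin{thm}[separation]\label{separation}
Suppose that no tree is accepted by both $\cA$ and $\cB$. Then some tree formula $I$ is true at the root of every tree accepted by $\cA$ and false at the root of every tree accepted by $\cB$. Its directions are common to both automata, and $\Lit(I)\subseteq\Theta$. If both automata are thin, then all systems in $I$ are linear. If both are functional, then so is $I$.
\end{thm}
\begin{proof}
Let $\Delta$ be the set of common directions. In each automaton, delete the states from which there is no run on any tree, together with the profiles using them. Then restrict the remaining profiles to $\Delta$. The resulting automata $\cA'$ and $\cB'$ accept all trees accepted by $\cA$ and $\cB$, respectively. Thinness and functionality are preserved.

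Suppose that $\cA'$ and $\cB'$ accept a common tree. We may assume that all its edges are marked in $\Delta$. At each node, choose a profile $\nu$ of $\cA$ that extends the profile in the run of $\cA'$. For each direction $\alpha\notin\Delta$ of $\cA$ and each state $s$, attach $\nu(\alpha,s)$ new $\alpha$-children, each the root of a tree with a run from $s$. Do the same for $\cB$. Neither automaton enters the subtrees attached for the other, so both accept the resulting tree. This is a contradiction.

Now apply Lemma \ref{formulas} to $\cA'$ and $\cB'$ with an $n$ such that $\Gamma_n=\Gamma_{n+1}$. Let $I$ be the disjunction of $D_s$ over all initial $s$. It is true at the root of every tree accepted by $\cA'$. If it were true at the root of a tree accepted by $\cB'$, then $\Gamma_n$ would contain a pair of initial states. By Lemma \ref{common}, this is impossible.
\end{proof}

\section{Logics without converse}\label{SecOne}

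In this section we obtain interpolation for $\DPDL$ and $\QPDL$, and show that polarities cannot be respected in the second case.

\begin{thm}\label{positive}
The logic $\DPDL$ has Lyndon interpolation, and the logic $\QPDL$ has Craig interpolation. Hence both have the Beth property.
\end{thm}
\begin{proof}
Let $A\to B$ be valid in $\QPDL$. Lemma \ref{translation}(b) gives thin automata for $A$ and $\neg B$. Suppose that both accept some tree. Deleting the nodes labelled by neither run leaves a forward tree accepted by both, and its root refutes $A\to B$. So Theorem \ref{separation} applies. By Lemma \ref{linear}, the separating formula is equivalent on forward trees to a formula $I$ of $\QPDL$ in the common vocabulary. The implications $A\to I$ and $I\to B$ are true at the roots of all forward trees, and so are valid.

If $A\to B$ is valid in $\DPDL$, we first delete from both automata all profiles with more than one child in some direction. The automata become functional and behave as before on deterministic trees. The tree left after the deletion of nodes above is now deterministic, so Theorem \ref{separation} applies again. By the second part of Lemma \ref{linear}, we obtain an interpolant $I$ in the language of $\PDL$ with
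\[\Lit(I)\subseteq\Theta\subseteq\Lit(A)\cap\Lit(B).\qedhere\]
\end{proof}

The next proof exhibits a monotone formula with no positive equivalent. The relation between such examples and Lyndon interpolation is discussed in \cite{Dv}.

\begin{thm}\label{nolyndon}
The logic $\QPDL$ does not have Lyndon interpolation.
\end{thm}
\begin{proof}
Let $e$ be an atomic proposition, and put
\[\pi=\bigl((\Diamond^2_ap)?;a\bigr)\cup\bigl((\Diamond^1_ap)?;a;(\neg p)?\bigr),\qquad A(p)=\dia{\pi^\ast}e.\]
The program $\pi$ leads from $x$ to $y$ if and only if $y$ is a successor of $x$ and some other successor of $x$ satisfies $p$. Thus $A(p)$ is monotone in $p$, and
\[A(p')\wedge[a^\ast](p'\to p)\;\to\;\bigl([a^\ast](p\to p'')\to A(p'')\bigr)\]
is valid. Suppose that it has a Lyndon interpolant $I$. Then $I$ contains only $a$, $e$ and $p$, and $p$ occurs only positively. Substituting $p$ for $p'$ and $p''$ shows that $I$ is equivalent to $A(p)$.

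Consider the model with worlds $u_n^i$, where $n\in\mathbb N$ and $i\in\{0,1\}$. The successors of $u^i_{n+1}$ are $u^0_n$ and $u^1_n$, and $u_0^i$ has none. Let $p$ be true at the worlds $u^1_n$, and let $e$ be true at $u^0_0$ and $u^1_0$. Then $A(p)$ is true everywhere.

For each subformula $\dia\rho B$ of $I$, fix a flowchart for $\rho;B?$. Call $(x,q)$ \emph{successful} if some computation leads from it to the final state. The \emph{type} of $x$ consists of the subformulas of $I$ true at $x$ and the states $q$ for which $(x,q)$ is successful. Choose $m<m'$ such that $u^0_m$ and $u^0_{m'}$ have the same type.

Add worlds $v_{m+1},\dots,v_{m'}$, at which $p$ and $e$ are false. The successors of $v_{n+1}$ are $u^1_n$ and $v_n$, where $v_m$ means $v_{m'}$. The program $\pi$ leads from new worlds only to new worlds, so $A(p)$ is false at them. Put $h(v_n)=u^0_n$ for $m<n\leqslant m'$, and let $h$ fix the old worlds. By the choice of $m$ and $m'$:
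\begin{quote}
$(\ast)$ the $h$-images of the successors of $x$ have the same types, with multiplicities, as the successors of $h(x)$.
\end{quote}

We prove two assertions by induction on a subformula $C$ of $I$. If $p$ occurs only positively in $C$, then $h(x)\models C$ implies $x\models C$. If $p$ occurs only negatively, then $x\models C$ implies $h(x)\models C$. Atoms and Boolean connectives are immediate, and $\Diamond^n_a$ is handled by $(\ast)$. Let $C=\dia\rho B$.

Case 1: $p$ occurs only negatively. Take a computation witnessing $x\models C$. By the induction hypothesis, a test passed at $y$ is also true at $h(y)$. Going backwards along the computation and using $(\ast)$, we see that $(h(y),q)$ is successful for each of its pairs $(y,q)$. Hence $h(x)\models C$.

Case 2: $p$ occurs only positively. We may assume that $x=v_n$. Take a computation witnessing $u^0_n\models C$, and copy it along the new worlds. Its tests remain true by the induction hypothesis. If it moves to some $u^1_l$, the copy does the same and then coincides with it.

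The only move that we do not copy is the one from $u^0_{m+1}$ to $u^0_m$. In its place we move from $v_{m+1}$ to $u^1_m$. The submodel generated by $u^1_m$ differs from the one generated by $u^0_m$ only in that $p$ is true at its root. Since $p$ occurs only positively in the tests, the computation can be finished from $u^1_m$. Hence $v_n\models C$.

Thus $I$ is true at $v_{m'}$, whereas $A(p)$ is false there, a contradiction.
\end{proof}

\section{Logics with converse}\label{SecTwo}

In this section we give two counterexamples to the Beth property. The first relies on the following result. Here $\mathsf{FO(MTC)}$ is first-order logic with the transitive closure of definable binary relations.

\begin{thm}[ten Cate and Segoufin \cite{tCS}]\label{mtc}
Some class of finite labelled sibling-ordered trees is definable in monadic second-order logic but not in $\mathsf{FO(MTC)}$.
\end{thm}

\begin{thm}\label{dcpdl}
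The logic $\DCPDL$ does not have the Beth property.
\end{thm}
\begin{proof}
We regard a finite labelled sibling-ordered tree as a deterministic model. Its labels are atomic propositions, $R_a$ leads from a first child to its parent, and $R_b$ leads from a node to its immediately preceding sibling. On these models, every formula of $\CPDL$ translates into $\mathsf{FO(MTC)}$.

The class from Theorem \ref{mtc} is recognized by a deterministic bottom-up automaton working on this binary representation \cite{TW}. That is, there are a finite set $Q$ and a function $\delta$ such that the state of a node with a label $c$ is $\delta(c,q,q')\in Q$. Here $q$ and $q'$ are the states of its first child and its next sibling, with $0\notin Q$ standing for a missing node. Membership in the class is determined by the state of the root.

Take new propositions $p_q$ for $q\in Q$. Put $K^a_q=\dia{a^-}p_q$ and $K^a_0=[a^-]\bot$, and similarly for $b$. Let $\tau$ be given by the flowchart with the initial state $\mathsf{in}$, the final state $\mathsf{out}$, and the transitions
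\begin{gather*}
\mathsf{in}\xrightarrow{a^-}\mathsf{in},\qquad
\mathsf{in}\xrightarrow{([a^-]\bot)?}\mathsf{mid},\qquad
\mathsf{mid}\xrightarrow{b^-}\mathsf{in},\qquad
\mathsf{mid}\xrightarrow{([b^-]\bot)?}\mathsf{out},\\
\mathsf{out}\xrightarrow{a}\mathsf{mid},\qquad
\mathsf{out}\xrightarrow{b}\mathsf{out}.
\end{gather*}
Let $A$ be the conjunction of the following formulas:
\begin{itemize}
\item[(1)] exactly one label and exactly one $p_q$ are true, and $[a]\bot\vee[b]\bot$;
\item[(2)] $c\wedge K^a_q\wedge K^b_{q'}\to p_{\delta(c,q,q')}$, for all labels $c$ and all $q,q'\in Q\cup\{0\}$;
\item[(3)] $\dia\tau([a]\bot\wedge[b]\bot)$.
\end{itemize}
A finite tree becomes a global model of $A$ when the $p_q$ describe the states of its nodes. Indeed, $\tau$ performs a depth-first traversal, which ends at the root.

We claim that $A$ implicitly defines the $p_q$ in deterministic models. Define \emph{founded} worlds inductively: $x$ is founded if, for each $\alpha\in\{a^-,b^-\}$, it has either no $R_\alpha$-successor or a founded one. By induction, (1) and (2) determine the values of the $p_q$ at all founded worlds. So it suffices to show that all worlds of a deterministic global model of $A$ are founded.

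Consider a computation from $(x,\mathsf{in})$ to $(z,\mathsf{out})$, where $z$ satisfies $[a]\bot\wedge[b]\bot$. By induction on its length, we show that $x$ is founded and that the computation passes through $(x,\mathsf{out})$.

If $x$ has no $R_{a^-}$-successor, the first step leads to $(x,\mathsf{mid})$. Otherwise it leads to $(y,\mathsf{in})$ for such a successor $y$. By the induction hypothesis, $y$ is founded and the computation passes through $(y,\mathsf{out})$. It cannot end there, since $y$ has an $R_a$-successor. This successor is unique, and by (1) the world $y$ has no $R_b$-successor. So the next pair is $(x,\mathsf{mid})$. The same argument for $b$ takes us from $(x,\mathsf{mid})$ to $(x,\mathsf{out})$, and shows that $x$ has either no $R_{b^-}$-successor or a founded one. By (3), the claim follows.

Explicit definitions of the $p_q$, evaluated at the root, would now define our class in $\mathsf{FO(MTC)}$. This contradicts Theorem \ref{mtc}.
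\end{proof}

For the second counterexample, we orient a tree by means of new propositions $d_0,d_1,d_2$, with indices taken modulo $3$. Let $\Delta$ be a finite set of directions closed under converse. Put $\mathit{Start}=d_0\wedge[\Delta]\neg d_2$. Let $\mathit{Or}$ say that exactly one $d_i$ is true and that, for this $i$:
\begin{itemize}
\item $[\Delta]\neg d_i$ is true;
\item there is at most one pair $(\alpha,y)$ such that $\alpha\in\Delta$ and $y$ is an $R_\alpha$-successor satisfying $d_{i-1}$.
\end{itemize}
This is expressible in $\QCPDL$ using $\Diamond^1_\alpha$ and $\Diamond^2_\alpha$.

\begin{lem}\label{orientation}
Consider a tree with all edges marked in $\Delta$. Its root satisfies $\mathit{Start}\wedge[\Delta^\ast]\mathit{Or}$ if and only if each $d_i$ is true exactly at the nodes whose depth is $i$ modulo $3$.
\end{lem}
\begin{proof}
The direction from right to left is clear. Conversely, the root satisfies $d_0$, and its children satisfy neither $d_0$ nor $d_2$. If a node satisfies $d_i$ and its parent satisfies $d_{i-1}$, then its children satisfy neither $d_i$ nor $d_{i-1}$. The lemma follows by induction on depth.
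\end{proof}

The \emph{two-way graded $\mu$-calculus} is the modal $\mu$-calculus with all modalities $\Diamond^n_\alpha$. It contains $\QCPDL$ and is decidable \cite{BLMV}.

\begin{thm}\label{qcpdl}
Neither $\QCPDL$ nor the two-way graded $\mu$-calculus has the Beth property.
\end{thm}
\begin{proof}
Let $\Delta=\{a,a^-\}$ and
\[A=\mathit{Or}\wedge(e\to\mathit{Start})\wedge\dia{\Delta^\ast}e.\]
In a global model of $A$, every world $x$ is reached by a reduced walk from a world $w$ satisfying $e$. By Lemma \ref{orientation}, applied to the unravelling at $w$, the length of this walk determines which $d_i$ is true at $x$. So $A$ implicitly defines $d_0,d_1,d_2$.

Consider the model on $\mathbb N$ in which $R_a$ leads from each even number to its neighbours, $e$ is true only at $0$, and $d_i$ is true at the numbers congruent to $i$ modulo $3$. It is a global model of $A$. An explicit definition of $d_0$ would define the multiples of $3$ in it. Hence it suffices to prove the following: a sentence $C$ of the two-way graded $\mu$-calculus in the symbols $a$ and $e$ has the same value at $n$ and $n+2$ for all large $n$.

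In this model, $\Diamond^2_\alpha B$ is equivalent to $\neg e\wedge\dia\alpha\top\wedge[\alpha]B$, and $\Diamond^j_\alpha B$ is false for $j>2$. So we may assume that $C$ has only ordinary modalities and is in negation normal form. Consider its evaluation game, with positions $(m,B)$. At a modal position with $m\geqslant1$, the player to move is either stuck or chooses between $m-1$ and $m+1$. Which of these happens depends only on $B$ and the parity of $m$. The winner of an infinite play depends only on its sequence of formulas.

For each $B$, the set of $m$ such that a given player wins from $(m,B)$ is definable in the monadic second-order theory of $(\mathbb N,+1)$. By B\"uchi's theorem \cite{Bu}, it is ultimately periodic. Take $n_0\geqslant1$ and an even $k\geqslant4$ such that all these sets have period $k$ from $n_0$ on.

Suppose that $n\geqslant n_0+k$, and that $(n,C)$ and $(n+2,C)$ have different winners. We construct two plays from these positions, each following a winning strategy of its winner. Their current positions $(m,B)$ and $(m',B)$ will have the same formula and satisfy
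\begin{equation}\label{invariant}
m\equiv m'\pmod 2,\qquad 0<m'-m<k,\qquad m+m'\geqslant2n+2.
\end{equation}
In particular, $m,m'\geqslant n_0$.

Fixed points are unfolded in both plays at once. At a position with a choice, the player to move is the winner of exactly one of the two plays. In that play the strategy prescribes the move, and in the other we may choose it. If the move is Boolean, we copy it. If it is modal, we move by $+1$ in the other play.

After such a step, the parities still agree, $m+m'$ has not decreased, and $m'-m$ has changed by $0$ or $\pm2$. So $0\leqslant m'-m\leqslant k$, and $m\geqslant n+1-k/2\geqslant n_0$. The two positions still have different winners. By periodicity, $m'-m$ is neither $0$ nor $k$. Thus \eqref{invariant} is preserved.

The two plays have the same sequence of formulas, never visit $0$, and always agree in parity. Whether they are finite or infinite, they have the same winner. This is a contradiction.
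\end{proof}

\section{The least extension with interpolation}\label{SecLeast}

In this section we show that $\QCPDL^+$ restores interpolation for $\QCPDL$, and that no weaker unravelling-invariant logic does so. First we translate automata back into formulas.

\begin{lem}\label{back}
Given an automaton whose set $\Delta$ of directions is closed under converse, one can compute a formula $C$ of $\QCPDL$ with the following property. A tree is accepted if and only if certain new propositions can be interpreted in it so that $C$ is true at the root. The other symbols of $C$ occur in the automaton.
\end{lem}
\begin{proof}
Edges marked outside $\Delta$ play no role, so assume that there are none. By adding copies of initial states, we may also assume that no initial state is pending. The new propositions are $d_0,d_1,d_2$, a proposition for each state, and numbers $c_1,\dots,c_k$, where $k$ is the threshold.

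We include $\mathit{Start}\wedge[\Delta^\ast]\mathit{Or}$ in $C$. By Lemma \ref{orientation}, the programs
\[\bigcup_i(d_i?;\Delta;d_{i+1}?)\qquad\text{and}\qquad\bigcup_i(d_i?;\Delta;d_{i-1}?)\]
then lead to the children and to the parent of a node. The formula
\[\bigvee_i\bigl(d_i\wedge\Diamond^n_\alpha(d_{i+1}\wedge B)\bigr)\]
says that at least $n$ of the $\alpha$-children satisfy $B$. So every local condition is expressible, and can be imposed on all nodes by $[\Delta^\ast]$.

We require that each node have exactly one state, that the root have an initial state, and that the conditions on literals and profiles hold. We also require that each pending node have exactly one number and other nodes have none. The pending children of any node must be numbered bijectively by $c_1,\dots,c_m$ for some $m<k$. This can be arranged by \eqref{bound}.

It remains to express the condition on branches. For a node $x$ that is not pending, let $P(x)$ consist of $x$ and the descendants reached from it through pending nodes only. This is a finitely branching tree. Since the root is not pending, K\"onig's lemma shows that the condition on branches holds if and only if all $P(x)$ are finite.

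Consider the flowchart with working states $1,\dots,k$ and a final state. In the state $j$ it acts as follows. If the current node has a child with the number $c_j$, it moves to this child and enters the state $1$. Otherwise, if the current node has a number $c_i$, it moves to the parent and enters the state $i+1$. Otherwise, it enters the final state.

Started at $(x,1)$, this flowchart traverses $P(x)$ depth-first, and it terminates if and only if $P(x)$ is finite. So, for the corresponding program $\tau$, we require that $\dia\tau\top$ hold at all nodes that are not pending.
\end{proof}

\begin{thm}\label{plus}
The logic $\QCPDL^+$ is decidable and has Lyndon interpolation.
\end{thm}
\begin{proof}
A formula is satisfiable if and only if the automaton from Lemma \ref{translation}(a) accepts some tree. By Lemma \ref{back}, this reduces to satisfiability in $\QCPDL$, which is decidable \cite{BLMV}.

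If $A\to B$ is valid, then the automata for $A$ and $\neg B$ accept no common tree. Let $I$ be given by Theorem \ref{separation}. The formula $\lceil I\rceil$ contains only common atomic programs, and its literals belong to $\Lit(A)\cap\Lit(B)$. At the root of a tree it has the same value as $I$. So $A\to\lceil I\rceil$ and $\lceil I\rceil\to B$ are true at the roots of all trees, and hence are valid.
\end{proof}

By a \emph{logic} we now mean any collection of formulas, each of which has a finite vocabulary and defines a class of pointed models depending only on this vocabulary. A logic is \emph{unravelling-invariant} if each of its formulas has the same value at a world $w$ of $M$ and at the root of $M_w$.

\begin{thm}\label{least}
Let $\mathsf L$ be an unravelling-invariant logic in which every valid implication of $\QCPDL$ has a Craig interpolant. Then every formula of $\QCPDL^+$ is equivalent to a formula of $\mathsf L$. Consequently, up to expressive equivalence, $\QCPDL^+$ is the least unravelling-invariant extension of $\QCPDL$ with Craig interpolation.
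\end{thm}
\begin{proof}
Let $A$ be a formula of $\QCPDL^+$. Apply Lemma \ref{back} to the automata for $A$ and $\neg A$, using disjoint sets of new propositions. We obtain formulas $C$ and $C'$ of $\QCPDL$. No tree satisfies both at its root, so $C\to\neg C'$ is valid. Let $I$ be a Craig interpolant of this implication in $\mathsf L$. It contains none of the new propositions.

If the root of a tree satisfies $A$, then the new propositions can be interpreted so that it satisfies $C$. Hence it satisfies $I$. If the root does not satisfy $A$, then they can be interpreted so that it satisfies $C'$. Hence it does not satisfy $I$. Thus $A$ and $I$ agree at the roots of all trees. Since both are invariant under unravelling, they are equivalent.

The last assertion follows from this and Theorem \ref{plus}.
\end{proof}

\end{document}
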